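\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Higher Lelong numbers and compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
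We find all compact groups $K\subset U(n)$ such that the higher Lelong numbers of every $K$-invariant plurisubharmonic function in the Cegrell class converge under Demailly approximation. They are the groups whose complexified identity component has a dense orbit, or has generic orbits of codimension one and a nonconstant invariant polynomial. This extends the theorem of Kim and Rashkovskii on toric functions as far as symmetry allows. We also find all compact groups for which the zero mass conjecture of Guedj and Rashkovskii holds, both in the Cegrell class and for isolated singularities. The two lists are different.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\CC^n$, $n\ge2$. The Cegrell class $\EE=\EE(B)$ consists of the negative plurisubharmonic (psh) functions on $B$ that have a well defined Monge-Amp\`ere measure \cite{C04}. It contains the negative psh functions with an \emph{isolated singularity}, that is, those which are locally bounded on $B\setminus\{0\}$. The higher Lelong numbers of $\vp\in\EE$ at the origin are
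$$\ell_k(\vp)=\int_{\{0\}}(dd^c\vp)^k\wedge(dd^c\log|z|)^{n-k},\qquad 1\le k\le n.$$
The Demailly approximation of $\vp$ is the sequence
$$\vp_m(z)=\frac1m\sup\Big\{\log|F(z)| : F\in\mathcal O(B),\ \int_B|F|^2e^{-2m\vp}\le1\Big\}.$$
The singularities of $\vp_m$ are described by the multiplier ideal $\JJ(m\vp)$, and $\ell_1(\vp_m)\to\ell_1(\vp)$ \cite{D92}. For the higher numbers, the following was proposed.

\begin{conjecture}[see \cite{DGZ}, \cite{KR}]\label{conj}
Let $\vp\in\EE$.

(a) (Demailly) $\ell_k(\vp_m)\to\ell_k(\vp)$ for $2\le k\le n$.

(b) (Guedj, Rashkovskii) If $\ell_1(\vp)=0$, then $\ell_n(\vp)=0$.
\end{conjecture}

Part (b) is known as the zero mass conjecture.\footnote{In the arXiv text of \cite{KR}, the indices $1$ and $n$ in (b) are interchanged by a misprint.} It follows from (a), because $\ell_1(\vp)=0$ makes all the ideals $\JJ(m\vp)$ trivial at $0$. Part (a) holds for tame, and more generally for asymptotically analytic, isolated singularities \cite{BFJ}, \cite{R13}. Kim and Rashkovskii \cite[Theorem 1.2]{KR} proved it for all toric functions in $\EE$.

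In general both parts are false. Chi Li \cite{Li} disproved (a) by a function invariant under the scalar action of the circle, and Long Li and Mingchen Xia \cite{LX} recently disproved (b). On the other hand, (b) holds for isolated singularities invariant under the scalar circle action, by work of Long Li \cite{L23} and He, Li and Xu \cite{HLX}. Deng, Li, Liu, Wang and Zhou \cite{DLLWZ} extended this to functions of finite log truncated threshold.

These results lead one to ask exactly which symmetries make Conjecture~\ref{conj} true. We answer this question for both parts. Let $K\subset U(n)$ be a compact subgroup, $K^0$ its identity component, and $G\subset GL_n(\CC)$ the complexification of $K^0$. By an \emph{invariant pencil} we mean a pair $P,Q$ of coprime nonconstant homogeneous polynomials, not necessarily of the same degree, such that $P/Q$ is $K^0$-invariant.

\begin{theorem}\label{thmA}
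The following are equivalent.
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj} (a) holds for every $K$-invariant $\vp\in\EE$.
\item[(ii)] There is no invariant pencil.
\item[(iii)] Either $G$ has a dense orbit in $\CC^n$, or its generic orbits have codimension one and it has a nonconstant invariant polynomial.
\end{enumerate}
If these conditions fail, there is a $K$-invariant $\vp\in\EE$ with an isolated singularity such that $\sup_m\ell_k(\vp_m)<\ell_k(\vp)$ for all $2\le k\le n$.
\end{theorem}

For the diagonal torus this is the theorem of \cite{KR}. Other groups satisfying (iii) are $SO(n)$ acting on $\CC^n$, the groups $U(p)$ and $SU(p)$ acting on $p\times p$ matrices by left multiplication, and $SU(2)$ acting on binary cubic forms. Thus the rank of $K$ can be much smaller than $n$, and the multiplier ideals need not be monomial.

The zero mass conjecture holds for many more groups.

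\begin{theorem}\label{thmB}
(1) Conjecture~\ref{conj} (b) holds for every $K$-invariant $\vp\in\EE$ if and only if $K^0$ fixes no nonzero vector or there is no invariant pencil.

(2) It holds for every $K$-invariant $\vp\in\EE$ with an isolated singularity if and only if $K^0$ fixes no nonzero vector or the algebra of $K^0$-invariant polynomials is generated by one linear form.
\end{theorem}

The case without fixed vectors comes from the following statement, in which the Lelong number is arbitrary.

\begin{theorem}\label{thmC}
If $K^0$ fixes no nonzero vector, then every $K$-invariant $\vp\in\EE$ satisfies
$$\ell_n(\vp)=\lim_{N\to\infty}\ell_n\big(\max\{\vp,N\log|z|\}\big).$$
\end{theorem}

Here $\vp$ may equal $-\infty$ on a dense set. So, unlike in \cite{L23}, \cite{HLX} and \cite[Theorem 1.3]{DLLWZ}, no lower bound by a multiple of $\log|z|$ is available on small spheres. For circles, Theorems~\ref{thmA} and~\ref{thmB} read as follows.

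\begin{corollary}
Let the circle act with integer weights $a_1,\dots,a_n$, not all zero, and consider invariant functions. If $n=2$, then (b) holds in $\EE$, while (a) holds in $\EE$ exactly when $a_1a_2\le0$. If $n\ge3$, then (a) fails, and (b) holds in $\EE$ exactly when no weight is zero. For isolated singularities and $n\ge3$, (b) holds in one further case only: one weight is zero, and the others are all positive or all negative.
\end{corollary}

For the weights $(0,1,1)$, for instance, the zero mass conjecture is true for isolated singularities and false in the Cegrell class.

\begin{remark}
By Cartan's linearization theorem, the results apply to any compact group of biholomorphisms fixing a point. The convergence in Theorem~\ref{thmA} also holds for all mixed Monge-Amp\`ere masses, see Remark~\ref{mixedrem}.
\end{remark}

The proof in \cite{KR} expresses both sides of (a) as covolumes of convex sets. We use instead the convexity of $\vp$ along one-parameter subgroups of $G$. For the scalar circle action this convexity is also the starting point of \cite{L23}, \cite{HLX}. It gives an upper bound for $\vp_m$ in terms of $\vp$ itself, which we combine with the Green functions of the $\vp_m$, studied in \cite{R13}. Theorem~\ref{thmC} rests on an inequality of Alexander--Taylor type \cite{AT}, which improves for sets invariant under a circle.

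Our counterexamples owe their mechanisms to the two earlier ones. The example in Section~\ref{failA} is Chi Li's Cantor set example, pulled back by a pencil. Section~\ref{failB} follows the scheme of Li and Xia: perturb a complete intersection by a small term of low order, repeat, and take a decreasing limit of truncations. A further step is needed there to produce non-isolated examples.

Sections 2 and 3 contain preliminaries on group actions and on psh functions. Theorem~\ref{thmA} is proved in Section 4, Theorem~\ref{thmC} in Section 5, and Theorem~\ref{thmB} in Section 6.

\section{Preliminaries on group actions}

Write $\mathfrak k$ and $\mathfrak g=\mathfrak k\oplus i\mathfrak k$ for the Lie algebras of $K$ and $G$. The group $G=K^0\exp(i\mathfrak k)$ is connected and algebraic, and $K^0$ is Zariski dense in it. In this section $n=1$ is allowed.

\subsection{Invariant pencils}

If an invariant rational function is written as $P/Q$ in lowest terms, then $P\circ\gamma=\chi(\gamma)P$ and $Q\circ\gamma=\chi(\gamma)Q$ for one character $\chi$ of $K^0$. In particular $|P-tQ|$ is $K^0$-invariant for every $t\in\CC$. By Rosenlicht's theorem \cite{Ro}, the transcendence degree of the field of invariant rational functions equals the codimension $c$ of the generic orbits.

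\begin{lemma}\label{pencil}
Conditions (ii) and (iii) of Theorem~\ref{thmA} are equivalent.
\end{lemma}

\begin{proof}
Assume (ii) and $c\ge1$. For some character $\chi$, the polynomials transforming by $\chi$ form a space of dimension at least two. This space is graded, so it contains two linearly independent homogeneous elements. Write their quotient as $P/Q$ in lowest terms. By (ii), one of $P,Q$ is constant, so the other is a nonconstant invariant. If $c\ge2$, the group $\CC^*\cdot G$ has no dense orbit, so it has a nonconstant invariant rational function. This function is homogeneous of degree zero, and its lowest terms form an invariant pencil. Hence $c=1$.

Assume (iii), and suppose that $P,Q$ is an invariant pencil. Then $c=1$, and there is a nonconstant homogeneous invariant $q$. So $R(q,P/Q)=0$ for a polynomial $R$ with $R(0,\cdot)\not\equiv0$. Letting $z\to0$ in $\{P=tQ,\ Q\ne0\}$ gives $R(0,t)=0$ for every $t$, a contradiction.
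\end{proof}

\subsection{Circle subgroups}

A circle subgroup of $K$ has the form $\{e^{i\theta A}\}$, where $A\in i\mathfrak k$ is Hermitian with integer eigenvalues. We call a linear form $\lambda$ of norm one \emph{expanding} if $\lambda(Az)=a\lambda(z)$ for some such $A$ and some $a>0$.

\begin{lemma}\label{expand}
If $K^0$ fixes no nonzero vector, there are expanding forms $\lambda_1,\dots,\lambda_n$ and $c_0>0$ with $\max_i|\lambda_i(z)|\ge c_0|z|$.
\end{lemma}

\begin{proof}
We may replace $A$ by $-A$, so a vector killed by all expanding forms is fixed by all circle subgroups. Their union is dense in each maximal torus, hence in $K^0$. Therefore the expanding forms span the dual space.
\end{proof}

\section{Plurisubharmonic functions: Cegrell and invariant}

We write $\MA(u)=(dd^cu)^n$, normalized by $\MA(\log|z|)=\delta_0$, and $B_r=rB$. The symbol $O(1)$ refers to a neighborhood of $0$. Constants $c,C>0$ may change from line to line.

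\subsection{The Cegrell classes}

The class $\EE_0$ consists of the bounded psh functions on $B$ with boundary values zero and finite total Monge-Amp\`ere mass. The class $\FF$ consists of the decreasing limits of sequences in $\EE_0$ with bounded total masses. A negative psh function is in $\EE$ if on each compact set it agrees with a member of $\FF$. Both $\FF$ and $\EE$ are convex cones, and each contains the negative psh majorants of its members \cite{C04}. Membership in $\EE$ is a local property \cite{B06}, so we apply the notation below to germs, subtracting constants when necessary. Put
$$\tau(u_1,\dots,u_n)=\int_{\{0\}}dd^cu_1\wedge\dots\wedge dd^cu_n .$$
We use the following known facts.

\smallskip
\noindent\textbf{(F1)} The form $\tau$ is symmetric and multilinear. If $u_1\le v_1+O(1)$, then $\tau(u_1,u_2,\dots,u_n)\ge\tau(v_1,u_2,\dots,u_n)$ \cite[Lemma 4.1]{ACCP}. In particular,
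\begin{equation}\label{loj}
u\ge N\log|z|+O(1)\quad\Longrightarrow\quad\ell_n(u)\le N^{n-1}\ell_1(u).
\end{equation}

\smallskip
\noindent\textbf{(F2)} For $u,v\in\EE$ and $T\in\EE^{n-2}$ one has $\tau(u,v,T)^2\le\tau(u,u,T)\,\tau(v,v,T)$ \cite[Theorem 1.4]{KR}. Hence $\tau(\cdot,\cdot,T)$ is positive semidefinite on $\EE-\EE$.

\smallskip
\noindent\textbf{(F3)} If $u_0,u_j\in\EE$, $u_j\ge u_0$ and $u_j\to u\in\EE$ in capacity on compact sets, then $\MA(u_j)\to\MA(u)$ weakly \cite{C12}. Applying this to $u_j+t\log|z|$ and comparing coefficients of $t$, we get
$$\ell_k(u)\ge\limsup_j\ell_k(u_j),\qquad 1\le k\le n.$$
Convergence in capacity holds for monotone sequences converging almost everywhere. By the Chern--Levine--Nirenberg inequalities, it also holds for negative psh functions tending to $0$ in $L^1(B)$.

\smallskip
\noindent\textbf{(F4)} Let $w=\max_ic_i\log|f_i|+O(1)$, where the $c_i$ are positive rationals and the finitely many holomorphic germs $f_i$ have $0$ as an isolated common zero. The Green function
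$$g_w=\sup\{v\in\PSH(B): v\le0,\ v\le w+O(1)\}$$
belongs to $\FF$, has an isolated singularity and boundary values zero, and satisfies $g_w=w+O(1)$ and $\MA(g_w)=\ell_n(w)\delta_0$ \cite{RS}, \cite{R13}. If there are exactly $n$ germs $f_i$, then $\ell_n(w)$ is $c_1\cdots c_n$ times their intersection multiplicity \cite[Chapter III]{Dbook}. In all cases $\ell_k(w)=\ell_k(w|_L)$ for a generic $k$-plane $L$ through $0$ \cite{T73}.

\smallskip
\noindent\textbf{(F5)} The quantity $\|u\|=(\int_B\MA(u))^{1/n}$ is subadditive on $\FF$ \cite[Corollary 5.6]{C04}.

\smallskip
\noindent\textbf{(F6)} Let $\Cp$ be the Bedford--Taylor capacity relative to $B$. For $u\in\FF$ and $s,t>0$, one has $\MA(\max\{u,-t\})=\MA(u)$ on $\{u>-t\}$ and
$$t^n\Cp\{u<-s-t\}\le\int_{\{u<-s\}}\MA(u),$$
see \cite{NP}, \cite{BGZ}. For $E\Subset B$, let $h_E$ be the upper regularization of $\sup\{v\in\PSH(B):v\le0,\ v|_E\le-1\}$. It does not change if a pluripolar set is removed from $E$. For open $E$, the measure $\MA(h_E)$ is carried by $\overline E$ and has mass $\Cp(E)$ \cite{BT}, \cite{Kl}.

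\subsection{Two lemmas on residual masses}

The first lemma reduces all mixed masses to the top one. As observed at the end of \cite[Section 4]{KR}, polarization does not achieve this. We iterate the Cauchy--Schwarz inequality instead, as is done for energies in \cite{BBGZ}.

\begin{lemma}\label{mixed}
Let $u,\theta,u_m\in\EE$, with $u_m\ge u$ and $\ell_n(u_m)\to\ell_n(u)$. Then
$$\tau(u_m,\theta_2,\dots,\theta_n)\longrightarrow\tau(u,\theta_2,\dots,\theta_n)$$
uniformly over all $\theta_i\in\EE$ with $\theta_i\ge\theta$.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $\theta+u$, we may assume $\theta\le u$. Put $d=u-u_m$. By (F1), the numbers $\tau(d,\theta_2,\dots,\theta_n)$ are nonnegative. Let $\delta_p$ be their supremum over the tuples in which at most $p$ entries differ from both $u$ and $u_m$. Those with $p=0$ are the terms of a telescoping sum for $\ell_n(u)-\ell_n(u_m)$, so $\delta_0\to0$ as $m\to\infty$.

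Suppose $T=(\theta_3,\dots,\theta_n)$ has at most $p$ such entries. Then $\tau(d,d,T)\le\tau(d,u,T)\le\delta_p$, and (F2) gives
$$\tau(d,\theta_2,T)^2\le\tau(d,d,T)\,\tau(\theta_2,\theta_2,T)\le\delta_p\,\ell_n(\theta).$$
Thus $\delta_{p+1}^2\le\delta_p\,\ell_n(\theta)$, and $\delta_{n-1}\to0$.
\end{proof}

The second lemma allows us to compare singularities on a sequence of real hypersurfaces only. A comparison on a sequence of spherical shells is used in \cite{DLLWZ}.

\begin{lemma}\label{fill}
Let $u\in\EE$, and let $v$ be negative and psh on $B$. Let $q$ be a nonconstant polynomial with $q(0)=0$, and let $r_j\downarrow0$. Suppose there are $\rho,C$ such that $v\le u+C$ on $B_\rho\cap\{|q|=r_j\}$ for every $j$. Then $\ell_n(\max\{u,v\})=\ell_n(u)$.
\end{lemma}

\begin{proof}
By (F1) we may assume $C=0$. On $B_\rho$, let $u_j=\max\{u,v\}$ where $|q|>r_j$, and $u_j=u$ elsewhere. Since $v$ is upper semicontinuous, the usual gluing lemma shows that $u_j$ is psh. It equals $u$ near $0$, and it increases to $\max\{u,v\}$ off $\{q=0\}$. So $\ell_n(\max\{u,v\})\ge\ell_n(u)$ by (F3). The reverse inequality is (F1).
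\end{proof}

\subsection{Invariant functions}

Let $\vp$ be negative, psh and $K^0$-invariant on $B$, and let $A\in i\mathfrak k$. The function $\zeta\mapsto\vp(e^{\zeta A}z)$ is subharmonic and does not depend on $\operatorname{Im}\zeta$. On any real interval where it is defined, it is therefore convex or identically $-\infty$. Since it is negative,
\begin{equation}\label{convex}
\vp(e^{tA}z)\le(1-t/t_1)\,\vp(z)\qquad(0\le t<t_1)
\end{equation}
whenever $e^{tA}z\in B$ for all $t\in[0,t_1]$.

\begin{lemma}\label{harnack}
If $|z|<1/2$ and $\eta\in\mathfrak g$ has operator norm $|\eta|<1/2$, then $\vp(e^\eta z)\le(1-2|\eta|)\vp(z)$.
\end{lemma}

\begin{proof}
Write $e^\eta=\gamma e^A$ with $\gamma\in K^0$ and $A\in i\mathfrak k$. The norms of $e^{\pm A}$ equal those of $e^{\pm\eta}$, so $|A|\le|\eta|$. Apply \eqref{convex} with $t=1$ and $t_1=1/(2|\eta|)$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

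By Lemma~\ref{pencil}, it remains to show that (iii) implies (i), and to construct the counterexample from a pencil.

\subsection{Convergence}

Demailly \cite{D92} bounds $\vp_m(z)$ by the supremum of $\vp$ over a small ball around $z$. Replacing the ball by a polydisc adapted to the orbits, we obtain a bound by $\vp(z)$ itself.

\begin{proposition}\label{bergman}
Assume (iii), and let $\vp\in\EE$ be $K$-invariant. There are a polynomial $f\not\equiv0$ with $|f|\le1$ on $B$, a nonconstant polynomial $q$ with $q(0)=0$, and $r_j\downarrow0$, with the following property. For each $\delta\in(0,1)$ there are $\rho,C$ such that for all $j$ and $m$,
\begin{equation}\label{key}
\vp_m+\frac{3n}{m}\log|f|\le(1-\delta)\vp+C\qquad\text{on }B_\rho\cap\{|q|=r_j\}.
\end{equation}
\end{proposition}

\begin{proof}
We choose matrices $\xi_1,\dots,\xi_n$ of norm at most one such that
$$f(z)=\det(\xi_1z,\dots,\xi_nz)\not\equiv0.$$
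If $G$ has a dense orbit, we take them in $\mathfrak g$, and $q,r_j$ are arbitrary. Otherwise let $q$ be a homogeneous invariant of degree $d\ge1$. Take $\xi_1,\dots,\xi_{n-1}\in\mathfrak g$ spanning the tangent space of a generic orbit at one point, and $\xi_n=\mathrm{Id}$. Then $f\not\equiv0$, because the differential of $q$ at $z$ kills $\mathfrak gz$ and takes the value $d\cdot q(z)$ on $z$. In both cases $|f(z)|\le|z|^n$.

Fix $z\in B_{1/2}$ with $f(z)\ne0$, and put $\Theta(\zeta)=\exp(\sum\zeta_i\xi_i)z$. The derivative of $\Theta$ at $0$ has determinant $f(z)$, and its inverse has norm at most $C/|f(z)|$. The second derivatives of $\Theta$ are uniformly bounded near $0$. So for a small $c>0$ independent of $z$, the map $\Theta$ is injective on the polydisc of radius $\varrho=c|f(z)|$, sends it into $B_{3/4}$, and has $|\Jac\Theta|\ge|f(z)|/2$ there. Let $D_t$ be the disc of radius $t$, and set
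$$\varrho'=c|f(z)|^{2n},\qquad\Delta=D_\varrho^{n-1}\times D_{\varrho'}.$$
Let $M(z)$ be the mean value of $\vp\circ\Theta$ on $\Delta$. If $F$ is holomorphic and $\int_B|F|^2e^{-2m\vp}\le1$, then the submean inequality and the concavity of $\log$ give
$$\log|F(z)|\le mM(z)+\frac12\log\Big(\frac1{\operatorname{vol}\Delta}\int_\Delta(|F|^2e^{-2m\vp})\circ\Theta\Big)\le mM(z)+\frac12\log\frac{C}{|f(z)|^{6n}}.$$
It therefore suffices to show that $M(z)\le(1-\delta)\vp(z)+C$ for $z$ near $0$ with $|q(z)|=r_j$. If $G$ has a dense orbit, this follows from Lemma~\ref{harnack}, since $\varrho\to0$ as $z\to0$.

In the other case, let $\sigma$ be the Laplacian of $\vp$ restricted to $B_{3/4}\setminus\{q=0\}$. Its image $\tilde\sigma$ under $\log|q|$ is a finite measure on $\RR$. By the weak type inequality of Hardy and Littlewood, the maximal function of $\tilde\sigma$ is at most one outside a set of finite length. So we can choose $r_j\downarrow0$ with
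\begin{equation}\label{HL}
\tilde\sigma\big((\log r_j-t,\ \log r_j+t)\big)\le2t\qquad\text{for all }t>0.
\end{equation}
Let $|q(z)|=r_j$, and let $a(\zeta_n)$ be the mean value of $\vp\circ\Theta(\cdot,\zeta_n)$ on $D_\varrho^{n-1}$. The function $a$ is subharmonic. By Lemma~\ref{harnack}, $a(0)\le(1-\delta)\vp(z)$ if $z$ is close to $0$.

We have $\partial\Theta/\partial\zeta_n=\Theta$. Hence the Laplacian of $\vp\circ\Theta$ in $\zeta_n$ is at most a constant times the pull-back of the Laplacian of $\vp$. Also $q\circ\Theta=e^{d\zeta_n}q(z)$. A change of variables and \eqref{HL} now bound the Riesz mass $\nu(t)$ of $a$ in $D_t$, for $t\le\varrho'$:
$$\nu(t)\le C\varrho^{2-2n}|f(z)|^{-2}\,\sigma\big(\Theta(D_\varrho^{n-1}\times D_t)\big)\le C|f(z)|^{-2n}\,t.$$
By Jensen's formula, $M(z)\le a(0)+C\int_0^{\varrho'}\nu(t)\,dt/t\le a(0)+C$, as required.
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
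The ideal $\JJ(m\vp)_0$ is trivial or primary to the maximal ideal \cite[Proposition 3.3]{KR}. Let $g_m$ be the Green function of $\vp_m$ given by (F4), with $g_m=0$ in the trivial case. Since $\vp\le\vp_m+O(1)$ \cite{D92}, we have $\vp\le g_m$. So $\ell_n(\vp_m)=\ell_n(g_m)\le\ell_n(\vp)$.

The subadditivity theorem \cite{DEL} gives $\JJ(m\vp)\subset\JJ(p\vp)^{\lfloor m/p\rfloor}$. This has two consequences. First, $\ell_n(\vp_m)$ converges to its supremum. Second, $g_{2^i}$ decreases to a function $g\ge\vp$. By (F3) and (F4), $\MA(g)=\big(\lim_m\ell_n(\vp_m)\big)\delta_0$.

Fix $\delta\in(0,1)$. For $m=2^i$, put
$$u_m=\max\Big\{(1-\delta)\vp,\ g+\frac{3n}{m}\log|f|\Big\}.$$
As $g\le\vp_m+O(1)$, inequality \eqref{key} and Lemma~\ref{fill} give $\ell_n(u_m)=(1-\delta)^n\ell_n(\vp)$. The functions $u_m$ increase to $\max\{(1-\delta)\vp,g\}$ off $\{f=0\}$. By (F1) and (F3),
$$\ell_n(g)\ge\ell_n\big(\max\{(1-\delta)\vp,g\}\big)\ge(1-\delta)^n\ell_n(\vp).$$
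Letting $\delta\to0$, we get $\ell_n(\vp_m)\to\ell_n(\vp)$. For $k<n$, replace the $k$ entries $\vp$ in $\ell_k(\vp)$ by $g_m$ one at a time, using Lemma~\ref{mixed} with $\theta=\vp+\log|z|$.
\end{proof}

\begin{remark}\label{mixedrem}
The last step proves more. Suppose each of $\vp^1,\dots,\vp^n\in\EE$ is invariant under a compact group satisfying (iii); the groups may differ. Then $\tau(\vp^1_m,\dots,\vp^n_m)\to\tau(\vp^1,\dots,\vp^n)$.
\end{remark}

\subsection{Failure of convergence}\label{failA}

Let $P,Q$ be an invariant pencil of degrees $d_1,d_2$, and put $M=2\max\{d_1,d_2\}$. Choose linear forms $y=(y_3,\dots,y_n)$ such that $0$ is the only zero of $(P,Q,y)$. By homogeneity,
\begin{equation}\label{sop}
|z|^M\le C(|P|^2+|Q|^2+|y|^M)\quad\text{on }B.
\end{equation}

Following \cite{Li}, we use a measure without atoms on a polar Cantor set. Let $\mu$ be the law of $\sum_{i\ge1}\epsilon_ie^{-4^i}$, where the $\epsilon_i$ are independent and uniform in $\{0,1\}$. Let $\mu_j$ be the law of the sum of the first $j$ terms. These measures are carried by a compact set $S=\operatorname{supp}\mu\subset[0,1/2]$. For $t\in S$ and every $j$,
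$$\int\log|t-t'|\,d\mu(t')\le2^{-j}(\log2-4^{j+1}).$$
Hence the function $H(\alpha,\beta)=\int\log|\alpha-t\beta|\,d\mu(t)$ on $\CC^2$ equals $-\infty$ on the cone $\{\alpha=t\beta,\ t\in S\}$. Define $H_j$ in the same way from $\mu_j$.

Then $e^{H_j}\to e^H$ locally uniformly. This is clear off the cone. Near a point of the cone, replace $|\alpha-t\beta|$ by $\max\{|\alpha-t\beta|,\ep\}$. This gives majorants of $H_j$ which converge uniformly to a continuous majorant of $H$, and the latter is arbitrarily negative near the point when $\ep$ is small.

Consider the $K^0$-invariant functions
$$u=\max\{H(P,Q),\,2\log|Q|,\,M\log|z|\},\qquad w=\max\{\log|P|,\,\log|Q|,\,M\log|z|\},$$
and let $u^j$ be defined like $u$, with $H_j$ in place of $H$. We have $u\le w+O(1)$.

By \eqref{sop}, replacing $|z|$ by $|y|$ changes $w$ and $u^j$ only by $O(1)$. The function $2^jH_j(P,Q)$ is the logarithm of the modulus of a polynomial congruent to $P^{2^j}$ modulo $Q$. So (F4) gives the values below for $k=n$. The same computation applies on a generic $k$-plane with $k\ge2$, where $P,Q$ remain coprime. Thus
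$$\ell_k(w)=M^{k-2}d_1d_2,\qquad\ell_k(u^j)=2M^{k-2}d_1d_2\qquad(2\le k\le n).$$
Now $u^j\ge M\log|z|$, and $u^j\to u$ locally uniformly off $0$. By (F3), $\ell_k(u)\ge2\ell_k(w)>\ell_k(w)$.

Next, $w-u\le R(P,Q)$, where $R=\log(|\alpha|+|\beta|)-H\ge0$. This function depends only on $\alpha/\beta$, and it is bounded where $|\alpha|\ge|\beta|$. Since $\mu$ has no atoms, $e^{pR}$ is locally integrable on $\CC^2$ for every $p$. Changing variables by the finite map $\Phi=(P,Q,y)$, we see that $e^{pR(P,Q)}|\Jac\Phi|^2$ is locally integrable on $\CC^n$. So is $|\Jac\Phi|^{-\ep}$ for small $\ep$. By H\"older's inequality, $e^{p(w-u)}$ is locally integrable for every $p$.

Finally put $\vp=\sum_\gamma u\circ\gamma-C$ and $\psi=\sum_\gamma w\circ\gamma$, where $\gamma$ runs over representatives of the finite group $K/K^0$. For large $C$, the function $\vp$ is a $K$-invariant member of $\EE$ with an isolated singularity. Expanding by multilinearity and using (F1) term by term, we get
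$$\ell_k(\vp)-\ell_k(\psi)\ge\ell_k(u)-\ell_k(w)>0.$$
We have $\psi=\log|\mathfrak a|+O(1)$ for the ideal $\mathfrak a=\prod_\gamma\gamma^*((P,Q)+\mathfrak m^M)$, where $\mathfrak m$ is the maximal ideal. As $e^{2m(\psi-\vp)}$ is locally integrable, $\mathfrak a^m\subset\JJ(m\vp)$. Hence $\vp_m\ge\psi+O(1)$, and $\ell_k(\vp_m)\le\ell_k(\psi)$ for all $m$. This completes the proof of Theorem~\ref{thmA}.\qed

\section{Proof of Theorem~\ref{thmC}}

Let $\vp\in\EE$ be $K$-invariant, and choose $u\in\FF$ equal to $\vp$ on $B_{3/4}$. By (F6),
\begin{equation}\label{capu}
\Cp\{u<-s\}\le Cs^{-n}\qquad(s>0).
\end{equation}
The Alexander--Taylor inequality \cite{AT} turns this into a uniform bound for $s\,h_E$ in $L^1$, for compact sets $E\subset\{\vp<-s\}\cap B_{1/2}$. The next lemma gains a small factor on the part of the sublevel set that is not too close to the origin.

\begin{lemma}\label{AT}
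Let $\lambda$ be an expanding form. There are $C,N_0$ such that for $T\ge2$ and $s\ge N_0T$, the open set
$$O=\{\vp<-s,\ |z|<e^{-T},\ |\lambda(z)|>e^{-3T}\}$$
satisfies $\|s\,h_O\|_{L^1(B)}\le C(T/s)^{1/(n-1)}$.
\end{lemma}

\begin{proof}
Choose unitary coordinates in which $\lambda=z_1$ and the generator of the corresponding circle is $A=\operatorname{diag}(a_1,\dots,a_n)$, with $a_1>0$. Put $a=\max|a_i|$. We may assume $O\ne\emptyset$. By exhaustion, it is enough to prove the estimate for $h_E$, where $E\subset O$ is compact with nonempty interior. Set
$$E'=\{e^{\zeta A}z: z\in E,\ |\operatorname{Re}\zeta|\le T/(4a)\}.$$
For $z\in E$ and $|t|\le T/(2a)$ we have $|e^{tA}z|\le e^{-T/2}<3/4$. So \eqref{convex} gives $E'\subset\{u<-s/2\}$, and therefore $\Cp(E')\le Cs^{-n}$. Also $|z_1|>e^{-4T}$ on $E'$.

The map $\pi(z)=(z_i^{a_1}z_1^{-a_i})_{2\le i\le n}$, defined for $z_1\ne0$, is invariant under all $e^{\zeta A}$. Let $V$ be the regularized Siciak extremal function of the nonpluripolar compact set $\pi(E)\subset\CC^{n-1}$, see \cite{Kl}. It is nonnegative, and it vanishes on $\pi(E)$ outside a pluripolar set. The measure $(dd^cV)^{n-1}$ is a probability measure on $\pi(E)$. If $\Lambda$ is the supremum of $V$ on the closed unit ball, then $V\le\Lambda+\log^+|\cdot|$. Consider
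$$v=V\circ\pi+a\log|z_1|.$$
We have $v\le\Lambda+3a\log(1+|z|)+C$, so $v$ extends to a psh function on $\CC^n$. Taking $z_1=1$ shows that $\sup_{|z|\le\sqrt n}v\ge\Lambda$. Thus $v-\Lambda$ lies in a fixed compact family of psh functions. For a fixed constant $C_1$, the function $v-\Lambda-C_1$ is negative on $B$ and has $L^1(B)$ norm at most $C$. It is at most $-\Lambda$ on $E$ outside a pluripolar set. Hence
\begin{equation}\label{hE}
\Lambda\,\|h_E\|_{L^1(B)}\le C.
\end{equation}

It remains to bound $\Lambda$ from below. Put
$$v'=\max\{v,-5aT\},\qquad\chi=\Big(\max\Big\{0,\,1+\frac{\log|z_1|}{5T}\Big\}\Big)^2.$$
These functions are psh on $B$, with oscillations at most $L=\Lambda+C_1+5aT$ and $1$ respectively. Testing the capacity with $\chi+v'/L$, we obtain
\begin{equation}\label{upper}
I:=\int_{E'}dd^c\chi\wedge(dd^cv')^{n-1}\le2^nL^{n-1}\Cp(E')\le CL^{n-1}s^{-n}.
\end{equation}

Near $E'$ we have $v'=v$. So the measure in \eqref{upper} is there the pull-back of the product measure $dd^c\chi\otimes(dd^cV)^{n-1}$ under $\Pi=(z_1,\pi)$. This map is a finite branched Galois covering of $\CC^*\times\CC^{n-1}$, whose group multiplies $z_2,\dots,z_n$ by roots of unity. It follows that $I$ is at least the product measure of $\Pi(E')$.

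Over each point of $\pi(E)$, the set $\Pi(E')$ contains an annulus on which $\log|z_1|$ runs through a subinterval of $(-4T,0)$ of length $a_1T/(2a)$. On this interval $\chi$, as a function of $\log|z_1|$, has second derivative $2/(25T^2)$. Hence $I\ge1/(25aT)$.

With \eqref{upper} this gives $L\ge cs(s/T)^{1/(n-1)}$. Since $L-\Lambda\le CT$, we have $\Lambda\ge L/2$ if $N_0$ is large. The lemma now follows from \eqref{hE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $\lambda_i$ and $c_0$ from Lemma~\ref{expand}. Fix $T_0\ge2$ with $r:=e^{-T_0}<c_0$, and put
$$X_s=\{\vp<-s\}\cap B_r,\qquad O_{s,N}=X_s\cap\{|z|>e^{-s/N}\}.$$

\emph{Step 1.} If $T\ge T_0$ and $e^{-2T}\le|z|<e^{-T}$, then $|\lambda_i(z)|>e^{-3T}$ for some $i$. So $O_{s,N}$ is covered by the sets of Lemma~\ref{AT} with $\lambda=\lambda_i$ and $T=2^jT_0\le s/N$. The extremal function of a union is at least the sum of the extremal functions of its pieces. Summing a geometric series, we find for large $N$ and all $s$ that
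$$\|s\,h_{O_{s,N}}\|_{L^1(B)}\le CN^{-1/(n-1)}.$$
Moreover $s\,h_{O_{s,N}}\ge u$. By (F3), the Monge-Amp\`ere measures of these functions tend weakly to zero along any sequence $(s,N)$ with $N\to\infty$. They are all carried by $\overline{B_r}$. By (F6),
$$\ep(N):=\sup_ss^n\Cp(O_{s,N})\longrightarrow0\qquad(N\to\infty).$$

\emph{Step 2.} The function $\psi=\max\{u,N\log|z|\}$ is in $\FF$, is finite off $0$, and is at most $-s$ on $X_s\setminus O_{s,N}$. For large $s$, (F6) gives
$$(s-1-\sqrt s)^n\Cp\{\psi\le-s\}\le\int_{\{\psi<-\sqrt s\}}\MA(\psi).$$
Since the capacity is subadditive, $\limsup_{s\to\infty}s^n\Cp(X_s)\le\ell_n(\psi)+\ep(N)$.

\emph{Step 3.} Let $\theta$ be continuous with compact support in $B_r$, with $0\le\theta\le1=\theta(0)$, and put $u_t=\max\{u,-t\}$. By (F6) and (F3), as $t\to\infty$,
$$t^n\Cp(X_{t-1})\ge\int_{\{u\le-t\}}\theta\MA(u_t)=\int\theta\MA(u_t)-\int_{\{u>-t\}}\theta\MA(u)\longrightarrow\int_{\{u=-\infty\}}\theta\MA(u).$$
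The limit is at least $\ell_n(u)$, because by (F6) the measure $\MA(u)$ has no atoms where $u$ is finite.

Steps 2 and 3 give $\ell_n(\vp)\le\ell_n(\max\{\vp,N\log|z|\})+\ep(N)$. On the other hand, $\ell_n(\max\{\vp,N\log|z|\})\le\ell_n(\vp)$ by (F1).
\end{proof}

\section{Proof of Theorem~\ref{thmB}}

When $K^0$ fixes a nonzero vector, we write $\CC^n=\CC\oplus W$ and $z=(x,z')$. Here the first factor is a fixed line, and $W$ is its orthogonal complement. The algebra of invariants is then $\CC[x]\otimes\CC[W]^{K^0}$.

\subsection{Sufficiency}

Let $\vp\in\EE$ be $K$-invariant, with $\ell_1(\vp)=0$. If there is no invariant pencil, then $\ell_n(\vp)=0$ by Theorem~\ref{thmA}. If there is no nonzero fixed vector, then $\ell_n(\vp)=0$ by Theorem~\ref{thmC} and \eqref{loj}.

There remains the case where $\vp$ has an isolated singularity and $\CC[W]^{K^0}=\CC$. Let $|x|<1/2$ and $0<|z'|<1/2$. Apply Lemma~\ref{expand} to $W$. It gives a circle generator $A$, from a fixed finite list, such that $e^{tA}z'$ first reaches the sphere of radius $1/2$ at a time $T\le C(1+\log(1/|z'|))$. At that time $\vp\ge-C$. The path $(x,e^{tA}z')$ stays in $B$ for a further fixed time $t_0$. So \eqref{convex} gives $-C\le t_0(T+t_0)^{-1}\vp(x,z')$, that is,
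\begin{equation}\label{lowW}
\vp\ge N\log|z'|+O(1)\quad\text{for some }N.
\end{equation}

For a polynomial $p$ on $W$, the average of $p$ over $K^0$ is an invariant polynomial, hence equals the constant $p(0)$. So $0$ lies in the polynomial hull of every $K^0$-orbit in $W$. In a ball, this hull coincides with the psh hull \cite[Theorem 4.3.4]{H}. Therefore $\vp(x,z')\ge\vp(x,0)$.

The function $\vp(x,0)$ is subharmonic and not identically $-\infty$. By the Riesz decomposition, for $|x|=r<1/4$ it is at least $\int\log|r-|t||\,d\sigma(t)-C$, where $\sigma$ is a finite measure. The mean of $\log|r-|t||$ over $r\in[\rho,2\rho]$ is at least $\log\rho-2$. So there are $N'>0$ and $r_j\downarrow0$ with $\vp\ge N'\log|x|$ on $\{|x|=r_j\}$.

By Lemma~\ref{fill}, $\vp$ and $\max\{\vp,N'\log|x|\}$ have the same $\ell_n$. By \eqref{lowW}, the latter function is bounded below by a multiple of $\log|z|$, up to $O(1)$. Its Lelong number is zero, so $\ell_n(\vp)=0$ by \eqref{loj}.

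\subsection{Necessity}\label{failB}

\begin{proposition}\label{counter}
Suppose that $K^0$ fixes a nonzero vector, and that either
\begin{enumerate}
\item[(I)] $W$ has a nonconstant $K^0$-invariant polynomial, or
\item[(II)] $W$ has an invariant pencil.
\end{enumerate}
Then there is a $K$-invariant $\vp\in\FF$ with $\ell_1(\vp)=0$ and $\ell_n(\vp)>0$. In case (I), it can be chosen with an isolated singularity.
\end{proposition}

This implies necessity in Theorem~\ref{thmB}. For part (2), a group violating the condition is in case (I). For part (1), suppose that there is a nonzero fixed vector and that neither (I) nor (II) holds. By Lemma~\ref{pencil}, $G$ has a dense orbit in $W$. Then the generic orbits in $\CC^n$ have codimension one and $x$ is invariant, so there is no invariant pencil.

In each case we first define a family of \emph{models}. A model is a $K^0$-invariant function $w$ as in (F4), which comes with an integer $k\ge1$ called its \emph{level}. There will be constants $\kappa,d>0$ such that all models satisfy
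\begin{equation}\label{model}
\ell_n(w)=\kappa,\qquad\ell_1(w)\le d/k.
\end{equation}
We also fix a polynomial $Q$ with $Q(0)=0$, $Q\not\equiv0$, and check the following property.

\smallskip
\noindent\textbf{(D)} Let $w$ be a model of level $k$, let $S\subset B\setminus\{Q=0\}$ be finite, and let $\eta>0$. Then there are $K^0$-invariant psh functions $v$ and $w_\ep$, $0\le\ep\le1$, such that:
\begin{itemize}
\item $v$ is zero or a Green function as in (F4), with $\|v\|^n\le\kappa/k$ and $v\ge-\eta$ on $S$;
\item $e^{w_\ep(z)}$ is continuous in $(\ep,z)$ and vanishes exactly for $z=0$;
\item $w+v\le w_0+O(1)$;
\item for $\ep>0$, the function $w_\ep$ differs by $O(1)$ from a model of level at least $2k$.
\end{itemize}

\smallskip
\noindent\emph{Case (I).} Let $Q$ be a homogeneous invariant on $W$ of degree $d\ge1$. A model of level $k$ is a function
$$w=\max\Big\{\frac1k\log|b(x,Q)|,\ d\log|z'|\Big\},$$
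where $b(x,t)$ is a polynomial such that $b(x,0)=x^k$ and $b(0,t)$ has a simple zero at $t=0$. The choice $b=x+t$ gives a model of level one.

Take $n-2$ linear forms $y$ on $W$ such that $(Q,y)$ vanishes only at $0$. Then $d\log|z'|=\max\{\log|Q|,d\log|y|\}+O(1)$, and (F4) gives $\ell_n(w)=d^{n-1}=:\kappa$. Restricting to $x=0$ gives $\ell_1(w)\le d/k$. Property (D) holds with $v=0$ and
$$w_\ep=\max\Big\{\frac1{2k}\log|b(x,Q)^2+\ep Q|,\ d\log|z'|\Big\}.$$

\smallskip
\noindent\emph{Case (II).} Let $P,Q$ be an invariant pencil on $W$ of degrees $d_1,d_2$, with $|Q|\le1$ on $B$, and let $d=\max\{d_1,d_2\}$. A model of level $k$ is a function
$$w=\max\Big\{\frac1k\log|b|,\ k\log|x|,\ \log|Q|,\ d\log|z'|\Big\},\qquad b=P-R(x)Q,$$
where $R$ is a polynomial with $R(0)=0$.

Take $n-3$ linear forms $y$ on $W$ such that $(P,Q,y)$ vanishes only at $0$. On $B$ we have $|z'|^d\le C(|P|+|Q|+|y|^d)$ and $|P|\le|b|+C|Q|$. So replacing $z'$ by $y$ changes $w$ by $O(1)$, and $\ell_n(w)=d^{n-3}d_1d_2=:\kappa$. Restricting to $x=0$ gives $\ell_1(w)\le d/k$.

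For $k'\ge2k$, let $v$ be the Green function of
$$\tilde v=\max\Big\{\frac1k\log|P|,\ k'\log|x|,\ \frac1{k'}\log|Q|,\ d\log|z'|\Big\}.$$
The same computation gives $\|v\|^n=\ell_n(\tilde v)=\kappa/k$. By the definition of the Green function, $v\ge\frac1{k'}\log|Q|$. So $v\ge-\eta$ on $S$ if $k'$ is large. Put
$$w_\ep=\max\Big\{\frac1k\log|b|,\ \frac1{k'}\log|x^{kk'}Q+\ep b|,\ k'\log|x|,\ \log|Q|,\ d\log|z'|\Big\}.$$

Every term of $w$ other than $k\log|x|$ occurs in $w_0$, and $v\le0$. For the remaining term, note that $\frac1k\log|P|\le\max\{\frac1k\log|b|,\frac1{k'}\log|Q|\}+O(1)$. Comparing term by term then gives $k\log|x|+\tilde v\le w_0+O(1)$. Thus $w+v\le w_0+O(1)$.

For $\ep>0$, we have $x^{kk'}Q+\ep b=\ep b'$, where $b'=P-(R-x^{kk'}/\ep)Q$. Since $|b|\le|b'|+|x|^{kk'}/\ep$, dropping the first term of $w_\ep$ changes it by $O(1)$. What is left is, up to $O(1)$, the model of level $k'$ given by $b'$. This proves (D).

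\begin{proof}[Proof of Proposition~\ref{counter}]
Let $c_j=\frac12+\frac1{2j}$. We construct models $w^j$ of levels $k_j\ge2^{j-1}$, and $K^0$-invariant functions $u_j\in\FF$. Each $u_j$ will have an isolated singularity and boundary values zero, and will satisfy $u_j=c_jw^j+O(1)$. Start with any model $w^1$ and its Green function $u_1$.

\emph{The inductive step.} Suppose $u_j$ is given. Recall that $\ell_1(u_j)=\lim_{\rho\to0}\sup_{B_\rho}u_j/\log\rho$. So we can choose $\rho_j<e^{-j}$ and $p_j\in B_{\rho_j}\setminus\{Q=0\}$ with
\begin{equation}\label{witness}
u_j(p_j)\ge\big(\ell_1(u_j)+1/j\big)\log\rho_j.
\end{equation}
Next choose $r_j>0$ smaller than all previous $r_i$ and than $|p_1|,\dots,|p_j|$. We take it so small that $t_j=\sup_{B_{r_j}}u_j$ satisfies $\{u_j\le t_j\}\subset B_{1/(3j)}$.

Apply (D) to $w^j$, with $S=\{p_1,\dots,p_j\}$ and $\eta=2^{-j}$. We obtain functions $v_j$ and $w_\ep$. The function $u'=u_j+v_j$ is locally bounded off $0$, and $u'\le c_jw_0+O(1)$. Choose $L$ with
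$$c_{j+1}w_0-L<u'-1\quad\text{for }r_j/2\le|z|\le r_j.$$
Since $c_{j+1}<c_j$, there is $r'<r_j/4$ with
$$c_{j+1}w_0-L>u'+1\quad\text{for }r'\le|z|\le2r'.$$
For a small $\ep>0$, the function $\omega=c_{j+1}w_\ep-L$ is below $u'$ on the first shell and above $u'$ on the second. Define
$$u_{j+1}=\begin{cases}u'&\text{for }|z|\ge r_j/2,\\ \max\{u',\omega\}&\text{for }r'\le|z|\le r_j,\\ \omega&\text{for }|z|\le2r',\end{cases}$$
and let $w^{j+1}$ be the model that differs from $w_\ep$ by $O(1)$. By Stokes' theorem and (F5),
$$\|u_{j+1}\|=\|u'\|\le\|u_j\|+(\kappa/k_j)^{1/n}.$$
So $u_{j+1}$ has the required properties, and $\sup_j\|u_j\|<\infty$.

\emph{The limit.} Put $\tilde u_j=\max\{u_j,t_j\}\in\EE_0$. We have $u_{j+1}\le u_j$ outside $B_{r_j/2}$, so $u_{j+1}\le t_j$ on $B_{r_j}$ by the maximum principle. Hence $t_{j+1}\le t_j$ and $\tilde u_{j+1}\le\tilde u_j$. As $\|\tilde u_j\|=\|u_j\|$, the decreasing limit $u$ of the $\tilde u_j$ belongs to $\FF$.

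The functions $\tilde u_j$ and $u_j$ agree outside $B_{1/(3j)}$. By Stokes' theorem and \eqref{model}, the mass of $\MA(\tilde u_j)$ in $B_{1/(2j)}$ is at least $\ell_n(u_j)\ge2^{-n}\kappa$. Weak convergence gives $\ell_n(u)\ge2^{-n}\kappa$.

For $i\ge j$ we have $u_{i+1}(p_j)=u_i(p_j)+v_i(p_j)\ge u_i(p_j)-2^{-i}$. Thus $u(p_j)\ge u_j(p_j)-1$. By \eqref{witness} and \eqref{model},
$$\frac{\sup_{B_{\rho_j}}u}{\log\rho_j}\le\frac d{k_j}+\frac2j\longrightarrow0,$$
so $\ell_1(u)=0$. In case (I) all the $v_i$ vanish. Then $u\ge u_j$ outside $B_{r_j}$ for every $j$, and $u$ has an isolated singularity.

Finally, $\vp=\sum_{\gamma\in K/K^0}u\circ\gamma$ is $K$-invariant and belongs to $\FF$. It satisfies $\ell_1(\vp)=0$ and $\ell_n(\vp)\ge\ell_n(u)>0$, and its singularity is isolated if that of $u$ is.
\end{proof}

\end{document}
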